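\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\def\R{\mathbb{R}}
\def\sph{S^{n-1}}
\def\cK{\mathcal{K}}
\def\cV{\widetilde{C}_{\phi,\mathcal{V}}}
\def\eV{\mathcal{V}_{\phi}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\hn{\widehat{\nabla}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{On the stability and uniqueness of solutions to the general dual Orlicz-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\geq 3$, and let $\phi^{-1/n}$ be a convex function on $\R^n$ vanishing only at the origin. We prove that the solution of the general dual Orlicz-Minkowski problem is a Lipschitz function of the data: under natural normalizations, the volume of the symmetric difference of two solutions is at most a constant times the Prokhorov distance of their measures. No smoothness is assumed. The result covers the dual Minkowski problem for all $q<0$ and the Aleksandrov problem, and we prove it for the classical Minkowski problem as well.

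Two further optimal exponents are obtained. If the bodies are compared in the Hausdorff metric, the exponent is $1/(n-1)$. If the measures are compared in the Wasserstein metric $W_1$, the exponent for the volume is $2/3$ in every dimension $n\geq4$. Finally, among the functions $\phi$ considered by Xing and Ye, we characterize those for which the general dual Orlicz curvature measure determines the body.
\end{abstract}

\section{Introduction}
Let $\phi:\R^n\setminus\{o\}\to(0,\infty)$ be continuous. Xing and Ye \cite{XY} associated to each convex body $K$ with the origin $o$ in its interior the general dual Orlicz curvature measure $\cV(K,\cdot)$ on $\sph$ (see (\ref{def})). Their general dual Orlicz-Minkowski problem asks which measures $\mu$ can be written as
$$\mu=\tau\,\cV(K,\cdot)$$
with $\tau>0$. Under the conditions C1) and C2) recalled in Section \ref{s2}, they found a solution for every $\mu$ not concentrated on a closed hemisphere. The solution is normalized by the value of $\eV(K)=\int_{\R^n\setminus K}\phi(x)\,dx$. They also showed that $\cV(K,\cdot)$ determines $K$ if $\phi(x)|x|^n$ is strictly radially decreasing, and left uniqueness for other $\phi$ open.

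The choice $\phi(x)=|x|^{q-n}$ gives the dual Minkowski problem of Huang, Lutwak, Yang and Zhang \cite{HLYZ}. For $q=0$ this is, after passing to polar bodies, the problem of Aleksandrov \cite{Al}. For $q<0$, existence and uniqueness are due to Zhao \cite{Zhao}. Orlicz extensions were studied in \cite{GHWXY, ZXY}. For $q>0$ the picture is different: subspace mass conditions appear \cite{BLYZZ}, and uniqueness can fail even for symmetric bodies \cite{XiY}.

Once the solution is unique, one wants to know how accurately it can be recovered from approximate data. For the classical Minkowski problem, Diskant \cite{Di} proved a H\"older estimate with exponent $1/n$ in the Hausdorff metric. Hug and Schneider \cite{HS} obtained the same exponent with the measures compared in the Prokhorov metric, and Abdallah and M\'erigot \cite{AM} did so for the weaker dual-convex distance. The inequality of Figalli, Maggi and Pratelli \cite{FMP} yields the exponent $1/2$ for the volume of the symmetric difference. Recently, B\"or\"oczky, Machado and Ramos \cite{BMR} gave improved H\"older estimates for both quantities in the dual-convex distance. Much less is known in the dual theory. Continuity of the solution for $q<0$ was proved in \cite{WFZ}, and estimates for the Aleksandrov problem under regularity assumptions appear in \cite{GMT}. We know of no earlier optimal rate valid for arbitrary convex bodies.

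Our main result is a Lipschitz estimate. Write $\cK(r,R)$ for the class of convex bodies $K$ with $rB^n\subseteq K\subseteq RB^n$, and put
$$\Delta(K,L)=\int_{L\setminus K}\phi(x)\,dx-\int_{K\setminus L}\phi(x)\,dx.$$
This equals $\eV(K)-\eV(L)$ when these numbers are finite, so it vanishes for solutions with the same normalization. We consider two cases.

\vskip 2mm\noindent{\it Case 1:} $\phi=F^{-n}$, where $F:\R^n\to[0,\infty)$ is convex and vanishes only at $o$. Here $\mu_K=\cV(K,\cdot)$. Examples are $\phi(x)=\|x\|^{q-n}$ for any norm and any $q\le0$.

\vskip 2mm\noindent{\it Case 2:} $\phi\equiv1$, and $\mu_K=S_K$ is the surface area measure. Here all bodies are translated so that their centroids are at $o$.

\vskip 2mm\noindent In both cases let $\bar\mu_K=\mu_K/\mu_K(\sph)$. Denote by $V$ the volume, and by $d_H$, $d_P$ and $W_1$ the Hausdorff, Prokhorov and Wasserstein metrics.

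\vskip 2mm\noindent{\bf Theorem \ref{main}.} {\em Let $n\ge3$. In Cases 1 and 2 there is a constant $C=C(n,r,R,\phi)$ such that, for all $K,L\in\cK(r,R)$,
\begin{align*}
V(K\triangle L)&\le C\big(d_P(\bar\mu_K,\bar\mu_L)+|\Delta(K,L)|\big),\\
d_H(K,L)&\le C\big(d_P(\bar\mu_K,\bar\mu_L)+|\Delta(K,L)|\big)^{1/(n-1)},\\
V(K\triangle L)&\le C\big(W_1(\bar\mu_K,\bar\mu_L)^{2/3}+|\Delta(K,L)|\big).
\end{align*}}

For the dual Minkowski problem with $q<0$, and for the classical Minkowski problem, the first estimate becomes simply $V(K\triangle L)\le C\,d_P(\mu_K,\mu_L)$; see Corollary \ref{cor}. In Section \ref{s5} we show that the exponents $1$ and $1/(n-1)$ are optimal for all $n\ge3$, and that $2/3$ is optimal for all $n\ge4$. In view of \cite{BMR}, in Case 2 we claim novelty only for the volume estimates and their optimality. We do not determine the best exponent in the third estimate for $n=3$, nor whether the convexity of $F$ can be weakened.

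The proof joins the two measures by a path, along which most of the mass moves a short distance and the rest is removed and replaced. We solve the problem along this path and estimate the velocity of the solution by duality. The key is the gradient estimate of Theorem \ref{grad}, which does not depend on the curvature of the body. It comes from the centro-affine Bochner formula, used in convexity by Milman \cite{Mi}, with a weight of negative dimension in the spirit of \cite{KM}. Related stability results for optimal transport potentials are in \cite{DM}. The idea that a second order identity can make such potentials Lipschitz in the target measure is one we recall from the preprint \cite{OAI}, which treats the quadratic cost and a uniform source. No result of that preprint is used.

Section \ref{s6} answers the uniqueness question of \cite{XY}.

\vskip 2mm\noindent{\bf Theorem \ref{uniq}.} {\em Let $\phi$ satisfy C1) and C2), and put $\Psi(x)=\phi(x)|x|^n$. The measure $\cV(K,\cdot)$ determines $K$ if and only if $\Psi$ is nonincreasing on every ray from $o$, and there are no $K\in\cK_o^n$ and $\lambda>1$ with $\Psi(\lambda x)=\Psi(x)$ for all $x\in\partial K$.}

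\section{The general dual Orlicz curvature measure}\label{s2}
We refer to \cite{Sch} for standard facts. Let $\cK_o^n$ be the set of convex bodies with $o$ in their interiors. The support and radial functions of $K\in\cK_o^n$ are $h_K$ and $\rho_K$. The spherical measure is written $du$, or $|E|$ for a set $E\subseteq\sph$. For almost every $u\in\sph$, the body $K$ has a unique outer unit normal $\alpha_K(u)$ at $\rho_K(u)u$. Put $\Psi(x)=\phi(x)|x|^n$ and $\Psi_K(u)=\Psi(\rho_K(u)u)$. The measure $\cV(K,\cdot)$ is given by
\begin{equation}\label{def}
\int_{\sph}g\,d\cV(K,\cdot)=\int_{\sph}g(\alpha_K(u))\Psi_K(u)\,du=\int_{\partial K}g(\nu_K)\la x,\nu_K\ra\phi\,d\mathcal H^{n-1},
\end{equation}
where $\nu_K$ is the Gauss map; see \cite[Lemma 3.1]{XY}. This makes sense for every continuous $\phi$. The measure is weakly continuous in $K$ \cite[Proposition 3.1]{XY}, and also under locally uniform convergence of $\phi$. The following conditions from \cite{XY} are needed only in Section \ref{s6}:
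\begin{itemize}
\item[C1)] for each $t>0$, the function $u\mapsto\int_t^\infty\phi(su)s^{n-1}ds$ is finite and continuous on $\sph$;
\item[C2)] for each $u_0\in\sph$ and $b\in(0,1)$, the integral of $\phi$ over $\{x:|x|\ge a,\ \la x,u_0\ra\ge b|x|\}$ tends to $\infty$ as $a\to0^+$.
\end{itemize}

To treat Cases 1 and 2 together, set $p=0$ in Case 1, and $p=1$ and $F\equiv1$ in Case 2. Then $\phi=F^{-n}$ and $d\mu_K=h_K^{-p}\,d\cV(K,\cdot)$. In Case 1, $F(x)/|x|$ is nondecreasing on rays, so $\Psi$ is nonincreasing on rays.

For finite measures $\mu,\mu'$ on $\sph$, the distance $d_P(\mu,\mu')$ is the infimum of all $\varepsilon>0$ such that $\mu(E)\le\mu'(E_\varepsilon)+\varepsilon$ and $\mu'(E)\le\mu(E_\varepsilon)+\varepsilon$ for all Borel sets $E$. Here $E_\varepsilon$ is the $\varepsilon$-neighborhood of $E$. For probability measures and $0<\delta\le1$, put
$$W_1(\mu,\mu')=\min_\pi\int|v-v'|\,d\pi,\qquad T_\delta(\mu,\mu')=\min_\pi\int\min\Big\{\frac{|v-v'|^2}{\delta^2},1\Big\}\,d\pi,$$
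where $\pi$ runs over the couplings of $\mu$ and $\mu'$. Both quantities are weakly continuous. By Strassen's theorem, if $d_P(\mu,\mu')<\varepsilon$, then some coupling satisfies $\pi\{|v-v'|>\varepsilon\}\le\varepsilon$. Consequently
\begin{equation}\label{T}
T_\delta\le \delta^{-2}d_P^{\,2}+d_P\qquad\text{and}\qquad T_\delta\le\delta^{-1}W_1.
\end{equation}

The next lemma is a variant of the comparison arguments in \cite{Al, Zhao}.

\begin{lemma}\label{comp}
Let $\Psi$ be nonincreasing on rays, and let $K,L\in\cK_o^n$ satisfy $\cV(K,\cdot)\ge\cV(L,\cdot)$. Then either $K\subseteq L$, or $K=\lambda L$ for some $\lambda>1$ with $\Psi(\lambda x)=\Psi(x)$ on $\partial L$.
\end{lemma}
\begin{proof}
Put $f=\log(\rho_K/\rho_L)$ and $w=\log(h_K/h_L)$. For almost every $u$, the inequality $h_K(v)\ge\rho_K(u)\la u,v\ra$ is an equality exactly when $v=\alpha_K(u)$, and similarly for $L$. Hence
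$$w(\alpha_K(u))\le f(u)\le w(\alpha_L(u)),$$
and the second inequality is strict unless $\alpha_K(u)=\alpha_L(u)$. By (\ref{def}),
\begin{align*}
0&\ge\int w_+\,d\cV(L,\cdot)-\int w_+\,d\cV(K,\cdot)\\
&\ge\int(w_+\circ\alpha_L-f_+)\Psi_L\,du+\int f_+(\Psi_L-\Psi_K)\,du.
\end{align*}
The last two integrands are nonnegative. Thus $\alpha_K=\alpha_L$ and $\Psi_K=\Psi_L$ almost everywhere on $\{f>0\}$. Since $\nabla\log\rho_K(u)=u-\alpha_K(u)/\la u,\alpha_K(u)\ra$ almost everywhere, the Lipschitz function $f_+$ has zero gradient and is constant. The values $f_+=0$ and $f_+>0$ give the two alternatives.
\end{proof}

In Cases 1 and 2 we obtain
\begin{equation}\label{un}
\bar\mu_K=\bar\mu_L\ \text{ and }\ \Delta(K,L)=0\quad\Longrightarrow\quad K=L.
\end{equation}
Indeed, one of the bodies contains the other. This follows from Lemma \ref{comp} in Case 1 and from Minkowski's uniqueness theorem in Case 2.

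\section{The variation of the general dual Orlicz curvature measure}\label{s3}
In this section $n\ge3$, the function $F$ is smooth, and $K\in\cK(r,R)$ is of class $C^\infty_+$. Constants $c,C>0$ depend only on $n,r,R$ and on bounds for $F$, $1/F$ and $|DF|$ on $\{r\le|x|\le R\}$. They do not depend on the curvature of $K$ or on $D^2F$.

Write $h=h_K$, and identify $v\in\sph$ with $x=Dh(v)\in\partial K$. Here $D$ is the Euclidean derivative, and $\nabla$ will be the gradient on $\sph$. Let $A=(D^2h|_{v^\perp})^{-1}$ be the Weingarten map, $H=\tr A$, and $dS$ the area element. The gradient of $g$ on $\partial K$ is $A\nabla g$. Put
$$d\omega=h\phi\,dS=d\cV(K,\cdot),$$
and let $\|\cdot\|_s$ be the norm of $L^s(\omega)$. For a function $g$, regard $Y=h\nabla g$ as a vector field on $\partial K$, and let $\dv_\omega Y$ be its divergence with respect to $\omega$. Define
\begin{gather*}
\cL g=-\dv_\omega Y+\kappa g,\qquad \kappa=p-n-\la x,D\log\phi\ra,\\
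\cE(f,g)=\int h\la A\nabla f,\nabla g\ra\,d\omega,\qquad\cE(g)=\cE(g,g).
\end{gather*}
Then $\int f\,\cL g\,d\omega=\cE(f,g)+\int\kappa fg\,d\omega$, so $\cL$ is symmetric. In Case 1, convexity gives $\la x,DF\ra\ge F$, whence $0\le\kappa\le C$. In Case 2, $\kappa=1-n$.

The centro-affine connection $\hn$ on $\partial K$ is defined by
\begin{equation}\label{conn}
D_XY=\hn_XY-h^{-1}\la AX,Y\ra\,x.
\end{equation}
It is torsion free, the volume form $h\,dS$ is parallel, and its Ricci tensor is $(n-2)h^{-1}\la A\cdot,\cdot\ra$; see \cite[Chapter II]{NS} or \cite{Mi}. In particular, $\dv Y=\tr\hn Y$ is the divergence with respect to $h\,dS$.

\begin{lemma}\label{var}
Let $g\in C^2(\sph)$ and $Y=h\nabla g$. Then $\hn Y$ has real eigenvalues. If $h$ varies with velocity $hg$, the logarithm of the density of $\mu_K$ varies with velocity $-\cL g$.
\end{lemma}
\begin{proof}
Extend $Z=hg$ to be $1$-homogeneous. Then $DZ=gx+Y$. Differentiating along a tangent vector $X$ of $\partial K$ gives $D_XY=D^2Z\,AX-gX-(Xg)x$. The vector $D^2Z\,AX$ is tangent, so (\ref{conn}) yields $\hn Y=D^2Z\,A-gI$ on $v^\perp$. The product of a symmetric matrix and a positive definite matrix has real eigenvalues.

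The density of $\mu_K$ is $h^{1-p}\phi(Dh)\det(D^2h|_{v^\perp})$. Its logarithm has velocity
$$(1-p)g+\la D\log\phi,gx+Y\ra+\tr(D^2Z\,A)=\dv Y+Y\log\phi-\kappa g=-\cL g.\qedhere$$
\end{proof}

Let $\Theta$ be the space of constant functions in Case 1, and the span of $1,x_1,\dots,x_n$ in Case 2. Let $\Theta^\perp$ be its orthogonal complement in $L^2(\omega)$, and put $Q(g)=\cE(g)+\int\kappa g^2\,d\omega$.

\begin{lemma}\label{sob}
For Lipschitz functions $g$,
\begin{equation}\label{S}
\|g\|_{2(n-1)/(n-2)}^2\le C\big(\cE(g)+\|g\|_2^2\big).
\end{equation}
If moreover $g\in\Theta^\perp$, then
\begin{equation}\label{coer}
\cE(g)+\|g\|_2^2\le C\,Q(g).
\end{equation}
\end{lemma}
\begin{proof}
Let $I=\int|A\nabla(g^2)|\,dS$. Since $|A\nabla g|^2\le H\la A\nabla g,\nabla g\ra$, we have $I^2\le C\cE(g)\int g^2H\,dS$. The tangential part of $x$ has Riemannian divergence $n-1-hH$. Integration by parts therefore gives $r\int g^2H\,dS\le(n-1)\int g^2dS+RI$. Hence
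\begin{equation}\label{I}
I^2\le C\,\cE(g)\big(\|g\|_2^2+I\big).
\end{equation}
The radial projection $\partial K\to\sph$ is bi-Lipschitz, with constants depending only on $r$ and $R$. So the $L^1$ Sobolev inequality on $\sph$ gives $\|g^2\|_{(n-1)/(n-2)}\le C(I+\|g\|_2^2)$. With (\ref{I}), this proves (\ref{S}).

If $g$ vanishes on a set carrying half of $\omega$, the $L^1$ Poincar\'e inequality gives $\|g\|_2^2\le CI$. Then (\ref{I}) gives $\|g\|_2^2\le C\cE(g)$. Applying this to the positive and negative parts of $g$ minus a median, we get $\|g\|_2^2\le C\cE(g)$ whenever $\int g\,d\omega=0$. As $\kappa\ge0$ in Case 1, this proves (\ref{coer}) there.

In Case 2 we use \cite[Theorem 1.1]{FMP}, which implies, for $M\in\cK_o^n$,
\begin{equation}\label{fmp}
\frac1n\int h_M\,dS_K\ge V(K)^{\frac{n-1}n}V(M)^{\frac1n}\bigg(1+c\min_{z\in\R^n}\frac{V(K\triangle(\lambda M+z))^2}{V(K)^2}\bigg),
\end{equation}
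where $\lambda^n=V(K)/V(M)$. By density we may take $g\in\Theta^\perp$ smooth. Let $M$ have support function $h(1+tg)$, with $t$ small. The left side of (\ref{fmp}) is $V(K)$. By Lemma \ref{var}, $V(M)=V(K)-t^2Q(g)/2+O(t^3)$. Thus $\lambda=1+O(t^2)$, and for the optimal $z$ the number $a=V(K\triangle(\lambda M+z))$ satisfies $a^2\le Ct^2Q(g)+O(t^3)$.

Since $\int gx\,d\omega=0$, the centroid of $M$ is $O(t^2)$. Comparing the first moments of $K$ and $\lambda M+z$ gives $|z|\le Ca+O(t^2)$. Therefore
$$|t|\,\|g\|_1+o(t)=V(K\triangle M)\le Ca+O(t^2),$$
and so $\|g\|_1^2\le CQ(g)$. By (\ref{S}) and the inequalities of H\"older and Young, $(n-1)\|g\|_2^2\le\frac12\cE(g)+C\|g\|_1^2$. As $\cE(g)=Q(g)+(n-1)\|g\|_2^2$, inequality (\ref{coer}) follows.
\end{proof}

The energy $\cE(g)$ gives no uniform control of $\nabla g$, because $A$ can be arbitrarily small. The following estimate overcomes this.

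\begin{theorem}\label{grad}
Let $g$ be smooth, $Y=h\nabla g$ and $\sigma=\dv_\omega Y$. Then
$$\int|Y|^2\,d\omega\le6R^2\int\sigma^2\,d\omega+C\,\cE(g).$$
\end{theorem}
\begin{proof}
Put $b=\dv Y$, and let $\chi$ be smooth near $\partial K$. The Ricci identity and (\ref{conn}) give
\begin{align*}
\dv(\hn_YY)&=Yb+\tr\big((\hn Y)^2\big)+(n-2)h^{-1}\la AY,Y\ra,\\
YY\chi&=D^2\chi(Y,Y)+(\hn_YY)\chi-h^{-1}\la AY,Y\ra\la x,D\chi\ra.
\end{align*}
Multiply the first line by $\chi$ and integrate by parts with respect to $h\,dS$. Using the second line and $\int YY\chi\,h\,dS=-\int b\,Y\chi\,h\,dS$, we obtain
\begin{multline}\label{boch}
\int\Big[D^2\chi(Y,Y)+2b\,Y\chi+\chi\big(b^2-\tr((\hn Y)^2)\big)\Big]h\,dS\\
=\int\big((n-2)\chi+\la x,D\chi\ra\big)\la AY,Y\ra\,dS.
\end{multline}
Choose $\chi=F^{-n}\zeta$ with $\zeta=R^2-|x|^2\ge0$. Since $\cE(g)=\int\la AY,Y\ra\phi\,dS$, the right side of (\ref{boch}) is at least $-C\cE(g)$.

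Put $a=Y\log F$, so that $b=\sigma+na$. By Lemma \ref{var}, $\tr((\hn Y)^2)\ge b^2/(n-1)$. Also $D^2F\ge0$. Hence the bracket in (\ref{boch}) is at most $\phi$ times
\begin{align*}
&\zeta\Big(n(n+1)a^2-2nab+\frac{n-2}{n-1}b^2\Big)+2(b-na)Y\zeta-2|Y|^2\\
&\qquad=\zeta\Big(2\sigma^2-\frac n{n-1}(a+\sigma)^2\Big)-4\sigma\la x,Y\ra-2|Y|^2\ \le\ 6R^2\sigma^2-|Y|^2.
\end{align*}
Integration completes the proof.
\end{proof}

\begin{lemma}\label{dual}
Let $\gamma$ be smooth with $|\gamma|\le1$, and put $\varepsilon=\|\gamma\|_1$. There are a smooth $g\in\Theta^\perp$ and $\theta\in\Theta$ with $\cL g=\gamma+\theta$, such that
$$\|g\|_2+\|\nabla g\|_2+\|\theta\|_\infty\le C\varepsilon^{1/2}\qquad\text{and}\qquad\|g\|_\infty\le C\varepsilon^{1/(n-1)}.$$
\end{lemma}
\begin{proof}
Existence follows from (\ref{coer}), the Lax-Milgram theorem and elliptic regularity. As $Q(g)=\int\gamma g\,d\omega$ and $\|\gamma\|_2^2\le\varepsilon$, we get $\cE(g)+\|g\|_2^2\le C\varepsilon$.

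Write $\theta=\theta_0+\la z,x\ra$, with $z=o$ in Case 1. In Case 2, translation invariance and Lemma \ref{var} give $\cL(v_i/h)=0$. Testing the equation with $v_i/h$, and using $\int v_i\,dS=0$ and $\int x_jv_i\,dS=V(K)\delta_{ij}$, we find $|z|\le C\varepsilon$. In both cases, testing with $1$ then gives $|\theta_0|\le C\varepsilon^{1/2}$. Thus $\sigma=\kappa g-\gamma-\theta$ satisfies $\|\sigma\|_2\le C\varepsilon^{1/2}$, and Theorem \ref{grad} bounds $\|\nabla g\|_2$.

For the last estimate we use De Giorgi's method. Put $M=\|g\|_\infty+\varepsilon^{1/2}$, and let $k_j$ be the least $k\ge0$ with $\omega\{g>k\}\le2^{-j}$. Suppose $s=k_{j+1}-k_j>0$, and let $\psi=\min\{(g-k_j)_+,s\}$. Then $\psi=s$ on a set of measure at least $2^{-j-1}$. Moreover $\cE(\psi)=-\int\sigma\psi\,d\omega$ and $|\sigma|\le|\gamma|+CM$. By (\ref{S}),
$$s^2\,2^{-j\frac{n-2}{n-1}}\le C\big(\cE(\psi)+\|\psi\|_2^2\big)\le Cs\big(\min\{\varepsilon,2^{-j}\}+M2^{-j}\big).$$
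Solve for $s$ and sum over $j\ge J$. Since $n\ge3$ and $k_J\le2^{J/2}\|g\|_2$, this yields
$$\max g\le C2^{J/2}\varepsilon^{1/2}+C\varepsilon^{1/(n-1)}+CM2^{-J/(n-1)}.$$
The same holds for $-g$. Fix $J$ large enough to absorb the last term, and note that $\varepsilon^{1/2}\le C\varepsilon^{1/(n-1)}$.
\end{proof}

\section{Stability of solutions of the general dual Orlicz-Minkowski problem}\label{s4}
From now on $F$, $K$ and $L$ need not be smooth.

\begin{theorem}\label{main}
Let $n\ge3$. In Cases 1 and 2 there is a constant $C=C(n,r,R,\phi)$ such that, for all $K,L\in\cK(r,R)$,
\begin{align}
V(K\triangle L)&\le C\big(d_P(\bar\mu_K,\bar\mu_L)+|\Delta(K,L)|\big),\label{a}\\
d_H(K,L)&\le C\big(d_P(\bar\mu_K,\bar\mu_L)+|\Delta(K,L)|\big)^{1/(n-1)},\label{b}\\
V(K\triangle L)&\le C\big(W_1(\bar\mu_K,\bar\mu_L)^{2/3}+|\Delta(K,L)|\big).\label{c}
\end{align}
\end{theorem}

All three estimates follow from one lemma.

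\begin{lemma}\label{master}
In the setting of Theorem \ref{main}, let $0<\delta\le1$, and put $m=T_\delta(\bar\mu_K,\bar\mu_L)$ and $\beta=\delta\, T_\delta(\bar\mu_K,\bar\mu_L)^{1/2}+|\Delta(K,L)|$. For every Borel set $E\subseteq\sph$,
\begin{equation}\label{M}
\int_E|\rho_K-\rho_L|\,du\le C\big(\beta|E|^{1/2}+m|E|^{1/(n-1)}\big).
\end{equation}
\end{lemma}

We first note a consequence of (\ref{M}). Let $\ell=\max|\rho_K-\rho_L|$. The radial functions are $C$-Lipschitz, so $|\rho_K-\rho_L|\ge\ell/2$ on a cap $E$ of radius $c\ell$. For this cap, (\ref{M}) gives $\ell^n\le C(\beta\ell^{(n-1)/2}+m\ell)$. Therefore
\begin{equation}\label{sup}
\max|\rho_K-\rho_L|\le C\big(\beta^{2/(n+1)}+m^{1/(n-1)}\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{master}]
{\it Step 1: reductions.} Approximate $K$ and $L$ by bodies of class $C^\infty_+$, with centroids at $o$ in Case 2. In Case 1, replace $F$ by $\tilde F-\tilde F(o)$, where $\tilde F$ is a mollification of $F$. This function is smooth and convex, and vanishes at $o$. On any fixed closed shell $\{r'\le|x|\le R'\}$ with $r'>0$, fine mollifications are uniformly bounded, bounded away from zero, and Lipschitz. Only the values on such a shell will be used, also when we apply (\ref{un}). Both sides of (\ref{M}) pass to the limit. So, after adjusting $r$ and $R$, we may assume that $F$, $K$ and $L$ are smooth as in Section \ref{s3}.

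It suffices to prove (\ref{M}) with $m$ replaced by an arbitrary larger number, again called $m$. We may also assume that $\beta+m$ is smaller than a constant fixed in Step 4. Otherwise (\ref{M}) is trivial, as its left side is at most $R|E|$.

\vskip 2mm\noindent{\it Step 2: a path of measures.} Let $\pi$ be an optimal coupling for $T_\delta(\bar\mu_K,\bar\mu_L)$. Let $\pi_1$ be its restriction to $\{|v-v'|\le\delta\}$, and $\pi_2=\pi-\pi_1$. Then $\int|v-v'|^2d\pi_1\le\beta^2$, and $\pi_2$ has mass at most $m$. Denote by $\tilde g$ the $1$-homogeneous extension of $g\in C^1(\sph)$. For $t\in[0,1]$ define a measure $\xi_t$ by
$$\int g\,d\xi_t=\int\tilde g\big((1-t)v+tv'\big)\,d\pi_1+\int\big((1-t)g(v)+tg(v')\big)\,d\pi_2.$$
Then $\xi_0=\bar\mu_K$ and $\xi_1=\bar\mu_L$. On the support of $\pi_1$ we have $|(1-t)v+tv'|\ge1/2$, so the mass of $\xi_t$ lies in $[1/2,1]$. In Case 2, $\int v\,d\xi_t=o$. The Cauchy-Schwarz inequality gives
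\begin{equation}\label{speed}
\Big|\frac d{dt}\int g\,d\xi_t\Big|\le C\beta\Big(\int(g^2+|\nabla g|^2)\,d\xi_t\Big)^{1/2}+Cm\|g\|_\infty.
\end{equation}

Now average $\xi_t$ over rotations, against a smooth positive probability density on $SO(n)$ concentrated near the identity. This preserves (\ref{speed}), the mass, and the condition $\int v\,d\xi_t=o$. It produces positive densities that are smooth in $(t,v)$. We choose the average so that the new endpoints are within $m$ of $\bar\mu_K$ and $\bar\mu_L$ in total variation, and join them to these measures linearly. After reparametrizing, we have a piecewise smooth path, still called $\xi_t$, from $\bar\mu_K$ to $\bar\mu_L$. It has smooth positive densities and all the properties above.

\vskip 2mm\noindent{\it Step 3: the velocity of the solution.} Consider the problem
\begin{equation}\label{path}
\mu_{K_t}=e^{c_t}\xi_t,\qquad\Delta(K,K_t)=t\,\Delta(K,L),
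\end{equation}
with the centroid of $K_t$ at $o$ in Case 2. Suppose that for $t\in[0,t_1]$ it has solutions $K_t\in\cK(r/2,2R)$ of class $C^\infty_+$, with $K_0=K$, and that $t\mapsto(h_{K_t},c_t)\in C^{2,\alpha}\times\R$ is piecewise $C^1$. Comparing masses gives $|c_t|\le C$.

Fix $t$, and use the notation of Section \ref{s3} for $K_t$. Let $w=\partial_t\log h_{K_t}$. By Lemma \ref{var},
$$\cL w=-\dot c_t-\dot\xi_t/\xi_t,\qquad\int w\,d\omega=\Delta(K,L),$$
and $\int wx\,d\omega=o$ in Case 2. Let $\gamma$, $g$ and $\theta=\theta_0+\la z,x\ra$ be as in Lemma \ref{dual}. Since $\int g\,d\omega=0$ and $d\omega=e^{c_t}h^p\,d\xi_t$,
$$\int w\gamma\,d\omega=\int g\,\cL w\,d\omega-\int w\theta\,d\omega=-e^{c_t}\int gh^p\,d\dot\xi_t-\theta_0\,\Delta(K,L).$$
Apply (\ref{speed}) to the function $gh^p$, noting that $|\nabla h|\le2R$. Lemma \ref{dual} then gives
$$\Big|\int w\gamma\,d\omega\Big|\le C\big(\beta\|\gamma\|_1^{1/2}+m\|\gamma\|_1^{1/(n-1)}\big).$$
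By approximation in $L^1(\omega)$, this holds for all Borel functions with $|\gamma|\le1$.

Take $\gamma=\operatorname{sign}(w)$ on $\alpha_{K_t}(E)$ and $\gamma=0$ elsewhere. We have $\partial_t\log\rho_{K_t}=w\circ\alpha_{K_t}$ and $c\le\Psi_{K_t}\le C$. Hence (\ref{def}) yields
$$\int_E|\partial_t\rho_{K_t}|\,du\le C\big(\beta|E|^{1/2}+m|E|^{1/(n-1)}\big).$$
Integrating in $t$, we obtain (\ref{M}), and so also (\ref{sup}), for the pair $K,K_t$ and all $t\le t_1$.

\vskip 2mm\noindent{\it Step 4: existence of the path.} At a smooth solution of (\ref{path}), the linearized map is
$$(w,c')\mapsto\Big(-\cL w-c',\ \int w\,d\omega\Big).$$
In Case 2 we append $\int wx\,d\omega$, and the equation takes values in the densities with zero first moment. In both cases the map is Fredholm of index zero between the usual H\"older spaces. If $(w,c')$ is in its kernel, then $w\in\Theta^\perp$ and $Q(w)=0$. So $w=0$ by (\ref{coer}), and $c'=0$. By the implicit function theorem, every smooth solution lies on a local piecewise $C^1$ branch of solutions.

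Choose the bound on $\beta+m$ so that Step 3 forces $\max|\rho_{K_t}-\rho_K|\le r/4$. Then the branch starting at $K$ stays in $\cK(3r/4,5R/4)$ as long as it exists. Suppose it exists on $[0,t_*)$. By the Blaschke selection theorem and weak continuity, (\ref{path}) has a solution $K_*$ at $t_*$.

By (\ref{def}), $S_{K_*}$ has a density between two positive constants. Caffarelli's theorems \cite{Ca1,Ca2,Ca3} state that then $h_{K_*}\in C^{1,\alpha}$ for some $\alpha>0$, and that $h_{K_*}\in C^{2,\alpha}$ if the density is also of class $C^\alpha$. Here the density is $e^{c_{t_*}}\xi_{t_*}h_{K_*}^{p-1}/\phi(Dh_{K_*})$, so both statements apply in turn. Schauder theory shows that $K_*$ is of class $C^\infty_+$.

By (\ref{un}), the local branch through $K_*$ agrees with the original branch for $t<t_*$. Hence the branch extends to $[0,1]$. Again by (\ref{un}), $K_1=L$, and Step 3 completes the proof.
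\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\bar\mu_K\ne\bar\mu_L$, since otherwise $m=0$ and $\beta=|\Delta|$, and the argument below applies with any $\delta$. Note that $V(K\triangle L)\le R^{n-1}\int|\rho_K-\rho_L|\,du$ and $d_H(K,L)\le\max|\rho_K-\rho_L|$.

Take $\delta=d_P^{1/2}$. By (\ref{T}), $m\le2d_P$ and $\beta\le2d_P+|\Delta|$. Then (\ref{M}) with $E=\sph$ gives (\ref{a}). Inequality (\ref{sup}) gives (\ref{b}), because $2/(n+1)\ge1/(n-1)$ for $n\ge3$.

Next take $\delta=(W_1/2)^{1/3}\le1$. By (\ref{T}), $m\le CW_1^{2/3}$ and $\beta\le CW_1^{2/3}+|\Delta|$. This gives (\ref{c}).
\end{proof}

In the homogeneous cases the normalization can be removed. Below, $J(K,\cdot)$ is Aleksandrov's integral curvature.

\begin{corollary}\label{cor}
Let $n\ge3$ and $K,L\in\cK(r,R)$.
\begin{itemize}
\item[i)] In Case 1 with $\phi(x)=\|x\|^{q-n}$, for any norm and any $q<0$, and also in Case 2,
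$$V(K\triangle L)+d_H(K,L)^{n-1}\le C\,d_P(\mu_K,\mu_L).$$
\item[ii)] If $\int\log h_K\,du=\int\log h_L\,du$, then
$$\int_{\sph}|h_K-h_L|\,du+d_H(K,L)^{n-1}\le C\,d_P\big(J(K,\cdot),J(L,\cdot)\big).$$
\end{itemize}
\end{corollary}
\begin{proof}
The total masses are bounded above and below, and differ by at most $d_P(\mu_K,\mu_L)$. Hence $d_P(\bar\mu_K,\bar\mu_L)\le Cd_P(\mu_K,\mu_L)$. For i) it remains to bound $\Delta$. If $q<0$, use $\mu_K(\sph)=-q\,\eV(K)$. In Case 2, Minkowski's inequality and the Lipschitz continuity of $h_L$ give
$$V(K)^{\frac{n-1}n}V(L)^{\frac1n}\le\frac1n\int h_L\,dS_K\le V(L)+Cd_P(S_K,S_L).$$
The same holds with $K$ and $L$ exchanged, so $|\Delta|\le Cd_P(S_K,S_L)$.

For ii), apply Theorem \ref{main} to the polar bodies with $\phi(x)=|x|^{-n}$. Then $\mu_{K^*}=J(K,\cdot)$, $\rho_{K^*}=1/h_K$ and $\Delta(K^*,L^*)=0$.
\end{proof}

\section{Optimality of the exponents}\label{s5}

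\begin{proposition}
Consider Case 1 with $\phi(x)=|x|^{q-n}$ and $q\le0$, or Case 2. For suitable $r$ and $R$, the exponents in (\ref{a}) and (\ref{b}) cannot be increased for any $n\ge3$, and the exponent $2/3$ in (\ref{c}) cannot be increased for any $n\ge4$. This holds already for origin-symmetric polytopes.
\end{proposition}
\begin{proof}
Let $K=[-1,1]^n$. If $L$ is a rotation of $K$ by a small angle $t$, then $\Delta=0$, $d_P\le Ct$ and $V(K\triangle L)\ge ct$. If $L$ is obtained by cutting off all vertices of $K$ at depth $t$, then $|\Delta|\le Ct^n$, $d_P\le Ct^{n-1}$ and $d_H\ge ct$. This settles (\ref{a}) and (\ref{b}).

Now let $n\ge4$. For small $t\ge0$ and $|\lambda|\le1/4$, define $P_{t,\lambda}$ by
$$|x_1|+|x_3+tx_4|\le1-\lambda,\qquad|x_2|+|x_3-tx_4|\le1+\lambda,\qquad|x_j|\le1\ \ (j\ge4),$$
and put $K_{t,\lambda}=P_{t,\lambda}\cap\{|x_3+tx_4|\le1-3t\}$. These bodies are invariant under $x_1\mapsto-x_1$, under $x_2\mapsto-x_2$, and under $x\mapsto-x$. So the four facets given by the first inequality carry equal masses, as do the four given by the second. Let $G(t,\lambda)$ be the $\mu_{K_{t,\lambda}}$-mass of the first family minus that of the second. The isometry
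$$\iota(x)=(x_2,x_1,x_3,-x_4,x_5,\dots,x_n)$$
exchanges the normals of the two families.

We have $\iota K_{0,\lambda}=K_{0,-\lambda}$, so $G(0,-1/4)=-G(0,1/4)$. This number is nonzero, for otherwise $K_{0,1/4}$ and $K_{0,-1/4}$ would contradict (\ref{un}). By continuity, for each small $t>0$ there is $\lambda_t$ with $G(t,\lambda_t)=0$. Put $K=K_{t,\lambda_t}$ and $L=\iota K$. Then $\Delta(K,L)=0$.

The upper facet created by the cut, if present, lies over the set
\begin{equation}\label{rect}
|x_1|\le a_1:=3t-\lambda,\qquad|x_2|\le a_2:=3t+2tx_4+\lambda,\qquad|x_j|\le1\ \ (j\ge4).
\end{equation}
Since $a_1+a_2\le8t$, it has area $O(t^2)$. The measures $\mu_K$ and $\mu_L$ agree except on the normals of the two small facets, and $\iota$ moves these normals by $O(t)$. Therefore
\begin{equation}\label{w3}
W_1(\bar\mu_K,\bar\mu_L)\le Ct^3.
\end{equation}

We claim that $|\lambda_t|\ge ct^2$. Let $|\lambda|\le t^2$. For the uncut polytope $P_{t,\lambda}$, the masses of the two families differ by $O(|\lambda|)$. Indeed, $P_{t,0}$ is $\iota$-invariant, and the facet hyperplanes move by $O(|\lambda|)$.

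The upper cut removes the part of $\partial P_{t,\lambda}$ with $x_3>0$ lying over (\ref{rect}). A removed point belongs to the first family if $a_1-|x_1|<a_2-|x_2|$, and to the second if the reverse inequality holds. For fixed $x_4,\dots,x_n$, the area in the $(x_1,x_2)$-plane lost by the first family thus exceeds that lost by the second by
$$4\min\{a_1,a_2\}(a_2-a_1)=24t^2x_4+16t^2\min\{x_4,0\}^2+O(t^3).$$
On both families, the mass per unit of projected volume is $c_0\,\phi(0,0,1,x_4,\dots,x_n)+O(t)$, with the same $c_0>0$. The leading term is positive and even in $x_4$. Hence $24t^2x_4$ contributes nothing to order $t^2$. The lower cut behaves identically by symmetry, and we find
$$G(t,\lambda)\le C|\lambda|-ct^2$$
for small $t$. This proves the claim.

Finally, on the region $|x_2|,|x_3|\le1/8$, the chords of $K$ and $L$ parallel to the $x_1$-axis differ in length by $4|\lambda_t|$. So $V(K\triangle L)\ge ct^2$. Together with (\ref{w3}), this excludes every exponent larger than $2/3$.
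\end{proof}

\section{Uniqueness of solutions of the general dual Orlicz-Minkowski problem}\label{s6}
In this section $n\ge2$, and no convexity of $\phi^{-1/n}$ is assumed.

\begin{theorem}\label{uniq}
Let $\phi$ satisfy C1) and C2). The following are equivalent:
\begin{itemize}
\item[i)] the map $K\mapsto\cV(K,\cdot)$ is injective on $\cK_o^n$;
\item[ii)] $\Psi$ is nonincreasing on every ray from $o$, and there are no $K\in\cK_o^n$ and $\lambda>1$ with $\Psi(\lambda x)=\Psi(x)$ for all $x\in\partial K$.
\end{itemize}
\end{theorem}

The proof uses a theorem of Ball \cite[Theorem 1]{Ball}.

\begin{lemma}\label{ball}
Let $f\in C^1(\R^N)$ have a locally injective gradient. If the sum of $f$ and some linear function has a local minimum, then $f$ is strictly convex.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{uniq}]
That ii) implies i) follows by applying Lemma \ref{comp} to the pairs $(K,L)$ and $(L,K)$.

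Assume i). If $\Psi(\lambda x)=\Psi(x)$ on $\partial K$, then (\ref{def}) gives $\cV(\lambda K,\cdot)=\cV(K,\cdot)$, so $\lambda=1$. It remains to prove monotonicity.

Fix $v_0\in\sph$. Let $\Gamma$ be a simplicial cone containing $v_0$ in its interior, with $\la x,v_0\ra>0$ on $\Gamma\setminus\{o\}$. Let $v_1,\dots,v_n$ be its outer unit normals. For $s\in\R^{n+1}$ define the simplex
$$P_s=\{x:\la x,v_i\ra\le e^{s_i},\ 0\le i\le n\},$$
and put $f(s)=\eV(P_s)$. The variational formula \cite[Theorem 4.1]{XY} gives $\partial_if(s)=-\cV(P_s,\{v_i\})$. Thus $f$ is of class $C^1$, and its gradient is injective by i).

Let $k=f(0)+1$. The simplex $P_s$ misses the set $\{x:|x|\ge3e^{s_i},\ \la x,v_i\ra\ge|x|/2\}$. By C2), there is therefore $M>0$ such that $s_i\ge-M$ for all $i$ on $\{f\le k\}$. For $\varepsilon>0$, the function $f(s)+\varepsilon\sum_is_i$ then attains its minimum on $\{f\le k\}$. If $\varepsilon(n+1)M<1$, its values on $\{f=k\}$ exceed its value at $0$, so this minimum is a local minimum in $\R^{n+1}$. By Lemma \ref{ball}, $f$ is convex.

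In particular, $\cV(P_s,\{v_0\})$ is nonincreasing in $s_0$. Put $t=e^{s_0}$ and let $s_1,\dots,s_n\to-\infty$. By (\ref{def}), the function
$$t\mapsto\int_{\Gamma\cap\{\la x,v_0\ra=1\}}t^n\phi(tx)\,d\mathcal H^{n-1}(x)$$
is nonincreasing. Divide by the area of the domain of integration, and shrink $\Gamma$ to the ray through $v_0$. It follows that $\Psi(tv_0)=t^n\phi(tv_0)$ is nonincreasing in $t$.
\end{proof}

\noindent{\bf Remark.} For rotation invariant $\phi$, condition ii) says exactly that $\Psi$ is strictly radially decreasing. So the sufficient condition of \cite[Theorem 6.1]{XY} is then also necessary. For general $\phi$, it is enough that $\Psi$ be nonincreasing on all rays and strictly decreasing on one.

\begin{thebibliography}{99}\small
\bibitem{AM} H. Abdallah and Q. M\'erigot, On the reconstruction of convex sets from random normal measurements, Discrete Comput. Geom. 53 (2015), 569--586.
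\bibitem{Al} A. D. Aleksandrov, Existence and uniqueness of a convex surface with a given integral curvature, Dokl. Akad. Nauk SSSR 35 (1942), 131--134.
\bibitem{Ball} J. M. Ball, Strict convexity, strong ellipticity, and regularity in the calculus of variations, Math. Proc. Cambridge Philos. Soc. 87 (1980), 501--513.
\bibitem{BLYZZ} K. B\"or\"oczky, E. Lutwak, D. Yang, G. Zhang and Y. Zhao, The dual Minkowski problem for symmetric convex bodies, Adv. Math. 356 (2019), 106805.
\bibitem{BMR} K. B\"or\"oczky, J. M. Machado and J. P. G. Ramos, Quantitative stability for Minkowski's problem, arXiv:2603.17726.
\bibitem{Ca1} L. Caffarelli, A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity, Ann. of Math. 131 (1990), 129--134.
\bibitem{Ca2} L. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation, Ann. of Math. 131 (1990), 135--150.
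\bibitem{Ca3} L. Caffarelli, Some regularity properties of solutions of Monge Amp\`ere equation, Comm. Pure Appl. Math. 44 (1991), 965--969.
\bibitem{DM} A. Delalande and Q. M\'erigot, Quantitative stability of optimal transport maps under variations of the target measure, Duke Math. J. 172 (2023), 3321--3357.
\bibitem{Di} V. I. Diskant, Bounds for the discrepancy between convex bodies in terms of the isoperimetric difference, Siberian Math. J. 13 (1972), 529--532.
\bibitem{FMP} A. Figalli, F. Maggi and A. Pratelli, A mass transportation approach to quantitative isoperimetric inequalities, Invent. Math. 182 (2010), 167--211.
\bibitem{GMT} A. Gallou\"et, Q. M\'erigot and B. Thibert, Strong $c$-concavity and stability in optimal transport, arXiv:2207.11042.
\bibitem{GHWXY} R. J. Gardner, D. Hug, W. Weil, S. Xing and D. Ye, General volumes in the Orlicz-Brunn-Minkowski theory and a related Minkowski problem I, Calc. Var. Partial Differential Equations 58 (2019), 12.
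\bibitem{HLYZ} Y. Huang, E. Lutwak, D. Yang and G. Zhang, Geometric measures in the dual Brunn-Minkowski theory and their associated Minkowski problems, Acta Math. 216 (2016), 325--388.
\bibitem{HS} D. Hug and R. Schneider, Stability results involving surface area measures of convex bodies, Rend. Circ. Mat. Palermo (2) Suppl. 70 (2002), 21--51.
\bibitem{KM} A. V. Kolesnikov and E. Milman, Brascamp-Lieb-type inequalities on weighted Riemannian manifolds with boundary, J. Geom. Anal. 27 (2017), 1680--1702.
\bibitem{Mi} E. Milman, Centro-affine differential geometry and the log-Minkowski problem, J. Eur. Math. Soc. 27 (2025), 709--772.
\bibitem{NS} K. Nomizu and T. Sasaki, Affine Differential Geometry, Cambridge University Press, 1994.
\bibitem{OAI} OpenAI, Sharp one-third stability of Brenier maps, preprint, 2026 (cited from memory).
\bibitem{Sch} R. Schneider, Convex Bodies: The Brunn-Minkowski Theory, 2nd ed., Cambridge University Press, 2014.
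\bibitem{WFZ} H. Wang, N. Fang and J. Zhou, Continuity of the solution to the dual Minkowski problem for negative indices, Proc. Amer. Math. Soc. 147 (2019), 1299--1312.
\bibitem{XY} S. Xing and D. Ye, On the general dual Orlicz-Minkowski problem, Indiana Univ. Math. J. 69 (2020), 621--655. Numbering follows the arXiv version.
\bibitem{XiY} G. Xiong and K. Yang, The uniqueness and non-uniqueness of solutions to the even dual Minkowski problem, arXiv:2608.01912.
\bibitem{Zhao} Y. Zhao, The dual Minkowski problem for negative indices, Calc. Var. Partial Differential Equations 56 (2017), 18.
\bibitem{ZXY} B. Zhu, S. Xing and D. Ye, The dual Orlicz-Minkowski problem, J. Geom. Anal. 28 (2018), 3829--3855.
\end{thebibliography}
\end{document}
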